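\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A short proof of the limit theorems for functionals of long memory linear processes with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a long memory linear process with regularly varying coefficients and with innovations attracted to an $\alpha$-stable law, $0<\alpha<2$. Liu, Xiong and Xu obtained three stable limit theorems for the partial sums of an integrable and square integrable function of this process. We derive all three from one $L^2$ estimate and one dominated convergence lemma, without quoting any stable limit theorem. The proof removes their extra condition on the slowly varying factor of the coefficients and corrects two constants in their limits.
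\end{abstract}

\section{Introduction}

We study the linear process
\begin{equation}\label{lp}
X_n=\sum_{j=1}^{\infty}a_j\eps_{n-j},\qquad a_j\sim j^{-\beta}\ell(j),
\end{equation}
where $\ell$ is positive and slowly varying at infinity. The innovations $\eps_k$, $k\in\Z$, are i.i.d., are centered if $\alpha>1$, and have tails
\begin{equation}\label{tail}
\P(\eps_1\le -x)=(\sigma_1+o(1))x^{-\alpha}h(x),\qquad
\P(\eps_1>x)=(\sigma_2+o(1))x^{-\alpha}h(x),\qquad x\to\infty .
\end{equation}
Here $0<\alpha<2$, $h$ is positive and slowly varying, $\sigma_1,\sigma_2\ge0$ and $\sigma_1+\sigma_2>0$. We stay in the long memory region
\[
p:=\alpha\beta\in(1,2)
\]
and seek the scaling limit of $\{S_{[Nt]}:t\ge0\}$, where
\[
S_N=\sum_{n=1}^N\big[K(X_n)-\E K(X_n)\big].
\]

Gaussian limits under short memory are due to Hsing \cite{Hsing}, Pipiras and Taqqu \cite{PT} and Wu \cite{W}. Under long memory, with $\ell$ and $h$ constant, Koul and Surgailis \cite{KS} found an $\alpha$-stable limit when $\beta<1$. When $\beta>1$ the limit is $\alpha\beta$-stable, as shown by Surgailis \cite{S} for $\alpha>1$ and by Honda \cite{Honda} for $\alpha<1$. Wu \cite{W} admitted slowly varying factors for $\beta<1$ under a further condition. Liu, Xiong and Xu \cite{LXX} treated both ranges with slowly varying factors, and identified the limit when $\beta\le1$ and the linear term vanishes. Their scheme of proof was carried to the critical parameters in \cite{XXY}, and that of \cite{KS} was adapted to threshold exceedances in \cite{SOS}.

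The purpose of this paper is to give a shorter proof of the three theorems of \cite{LXX}. Only the first two of their assumptions are needed:
\begin{enumerate}
\item[({\bf A1})] $K:\R\to\R$ belongs to $L^1(\R)\cap L^2(\R)$;
\item[({\bf A2})] $|\E e^{\iota u\eps_1}|\le c(1+|u|)^{-\delta_0}$ for some $c,\delta_0>0$ and all $u\in\R$, where $\iota=\sqrt{-1}$.
\end{enumerate}
By Lemma \ref{smooth} below, $X_1$ then has a smooth density $f$, the function $K_\infty(x)=\E K(X_1+x)$ is twice differentiable, and
\[
\kappa:=K_\infty'(0)=-\int_\R K(x)\,df(x).
\]

The normalizations come from two positive sequences $A_N,b_N\to\infty$ with
\begin{equation}\label{scales}
NA_N^{-\alpha}h(A_N)\to1,\qquad A_N\,b_N^{-\beta}\ell(b_N)\to1 .
\end{equation}
They exist, are unique up to asymptotic equivalence, and vary regularly with indices $1/\alpha$ and $1/p$ \cite[Theorem 1.5.12]{BGT}. One may think of $A_N$ as the size of the largest of $N$ innovations, and of $b_N$ as the time for which that innovation is felt.

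To describe the limits, put
\[
\Lambda_q=\Gamma(1-q)\cos\frac{\pi q}{2}=\int_0^\infty\frac{\sin x}{x^q}\,dx>0,\qquad 1<q<2.
\]
For $\frac1\alpha<\beta<1$, let
\[
Z^{\alpha,\beta}_t=\int_\R\big[(t-s)_+^{1-\beta}-(-s)_+^{1-\beta}\big]\,dZ^\alpha_s,
\]
where $Z^\alpha$ is the two-sided L\'evy process with
$\E e^{\iota uZ^\alpha_1}=\exp\big(-|u|^\alpha(1-\iota\frac{\sigma_2-\sigma_1}{\sigma_1+\sigma_2}\sgn(u)\tan\frac{\pi\alpha}2)\big)$.

\begin{theorem}\label{thm1}
Assume {\rm({\bf A1})}, {\rm({\bf A2})}, $1<\alpha<2$ and $\frac1\alpha<\beta<1$. Put
\[
B_N=N^{1-\beta}\ell(N)A_N,\qquad
\widetilde c=\frac{\kappa}{1-\beta}\big((\sigma_1+\sigma_2)\Lambda_\alpha\big)^{1/\alpha}.
\]
Then $B_N^{-1}S_{[Nt]}$ converges to $\widetilde c\,Z^{\alpha,\beta}_t$
\begin{enumerate}
\item[(i)] in the sense of finite-dimensional distributions on $[0,\infty)$;
\item[(ii)] in law in $D([0,1])$ with the Skorohod topology.
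\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Assume {\rm({\bf A1})}, {\rm({\bf A2})}, $1<\alpha\beta<2$ and $\beta>1$. Put
$C_K^\pm=\int_0^\infty\big(K_\infty(\pm x^{-\beta})-K_\infty(0)\big)dx$ and
\[
\gamma_2=\sigma_2(C_K^+)_+^p+\sigma_1(C_K^-)_+^p,\qquad
\gamma_1=\sigma_2(-C_K^+)_+^p+\sigma_1(-C_K^-)_+^p .
\]
Then $\{b_N^{-1}S_{[Nt]}:t\ge0\}$ converges in the sense of finite-dimensional distributions to the L\'evy process $Y$ with
\begin{equation}\label{Y}
\E e^{\iota uY_t}=\exp\Big(-t\Lambda_p|u|^p\Big[\gamma_1+\gamma_2-\iota(\gamma_2-\gamma_1)\sgn(u)\tan\frac{\pi p}2\Big]\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
Assume {\rm({\bf A1})}, {\rm({\bf A2})}, $1<\alpha<2$, $\frac1\alpha<\beta\le1$ and $\int_\R K(x)\,df(x)=0$. Then the conclusion of Theorem \ref{thm2} holds.
\end{theorem}

\begin{remark}\rm
These are Theorems 1.1--1.3 of \cite{LXX}, with weaker hypotheses and two corrections. We refer to the arXiv version of that paper.

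(i) \emph{The normalizations agree.} In \cite{LXX}, $A_N$ is written $N^{1/\alpha}h_\alpha^{1/\alpha}(N)$, so $B_N$ is their first normalization. For the other two theorems they take $\ell$ in normalized Karamata form, assume
\begin{equation}\label{extra}
\ell\big(x\ell^{1/\beta}(x)\big)\sim\ell(x),
\end{equation}
and divide by $\widetilde b_N=V^{\leftarrow}(N)$. Here $V=(\ell_\beta^\leftarrow)^\alpha/(h\circ\ell_\beta^\leftarrow)$, $\ell_\beta(x)=x^{1/\beta}\ell^{1/\beta}(x^{1/\beta})$, and the arrow denotes the generalized inverse. From $V(\widetilde b_N)\sim N$ we get $\ell_\beta^\leftarrow(\widetilde b_N)\sim A_N$. Thus $\widetilde b_N\sim x\ell^{1/\beta}(x)$ with $x=A_N^{1/\beta}$, and
\[
A_N\widetilde b_N^{-\beta}\ell(\widetilde b_N)\sim\ell\big(x\ell^{1/\beta}(x)\big)/\ell(x)\to1 .
\]
So $\widetilde b_N\sim b_N$ under (\ref{extra}). Our theorems need neither (\ref{extra}) nor symmetry of $\eps_1$ at $\alpha=1$, and they allow $\gamma_1+\gamma_2=0$.

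(ii) \emph{The constant $\widetilde c$.} It is printed in \cite{LXX} with $\Gamma(\alpha-1)$ in place of $\Gamma(1-\alpha)$, which puts a negative number under the power $1/\alpha$.

(iii) \emph{The drift must vanish.} The limit in Theorems 1.2 and 1.3 of \cite{LXX} is printed as $Y_t+(\gamma_1+\gamma_2)^{1/p}\,\overline c\,t^{1/p}$. Evaluating the integrals that define $\overline c$ gives $\overline c=\frac{p+1}{p-1}\cdot\frac{\gamma_2-\gamma_1}{\gamma_2+\gamma_1}$. But $S_{2N}-S_N$ has the law of $S_N$, so the mean of the limit at $t=2$ is twice its mean at $t=1$. This forces $\overline c=0$, and the printed statements therefore cannot hold when $\gamma_1\ne\gamma_2$. The discrepancy comes from the truncated mean in Step 3 of the proof of their Proposition 3.4. It should contribute $-\frac p{p-1}$ to the bracket defining $\overline c$, instead of $\frac1{p-1}$, and the bracket is then zero.
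\end{remark}

Let us compare the proofs. Both first replace $S_N$ by a sum $T_N$ of independent variables. This approximation is used in \cite{S,LXX}, and the martingale decomposition behind it goes back to Ho and Hsing \cite{HH}. In \cite{LXX} the error is bounded through three intermediate sums and double Fourier integrals. We observe that each martingale difference of $S_N-T_N$ is the average of a single increment of a smooth function over a rectangle. Young's inequality then gives the same bound at once (Proposition \ref{prop}). The device of exchanging innovations for independent copies is standard; see \cite{W05}.

The larger saving comes afterwards. In \cite{LXX}, $T_N$ is approximated again, in a different way for each theorem. The first theorem uses a Taylor remainder estimate and the limit theorem of Astrauskas \cite{A}. The other two each use an estimate of boundary terms and a proof that a certain series lies in a domain of attraction. We omit all these steps and compute the characteristic function of $T_N$ itself by dominated convergence (Lemma \ref{array}). The two kinds of limit are two limits of the same integral (\ref{F}), and the dominating function also gives tightness. Lemma \ref{array} is a classical type of statement about triangular arrays. For linear weights compare \cite{A,KM}; the quantile transform in its proof is borrowed from \cite{LWZ,CHM}.

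Below, $c$ is a positive constant that may vary between occurrences and never depends on $N$. We write $[x]$ and $\lceil x\rceil$ for the floor and ceiling, $x_+=\max(x,0)$, $\|\cdot\|_r$ for the $L^r(\P)$ norm, and
\[
x^{\theta\pm\delta}=\max(x^{\theta-\delta},x^{\theta+\delta}),\qquad x>0.
\]
We set $a_j=0$ for $j\le0$ and $a(x)=a_{\lceil x\rceil}$ for $x\in\R$.

Section 2 states the standard tools and proves two lemmas. Section 3 contains the $L^2$ estimate and the proofs of the theorems.

\section{Preliminaries}

We use three standard facts. The first is Potter's bound \cite[Theorem 1.5.6]{BGT}: if $g$ varies regularly with index $\theta$ and $\delta>0$, then
\begin{equation}\label{potter}
|g(\lambda x)|\le c\,g(\lambda)\,x^{\theta\pm\delta}
\end{equation}
whenever $\lambda$ and $\lambda x$ are at least some $x_0$. If $\theta<0$ and $g$ is bounded on $(0,\infty)$, then (\ref{potter}) holds for large $\lambda$ and \emph{all} $x>0$. Indeed, for $\lambda x<x_0$ we have $1/g(\lambda)\le c\lambda^{-\theta+\delta}\le cx^{\theta-\delta}$. This applies to $a(x)$ and to $\P(|\eps_1|>x)$.

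The second is the inequality
\begin{equation}\label{vbe}
\E\Big|\sum_k\zeta_k\Big|^r\le2\sum_k\E|\zeta_k|^r
\end{equation}
for independent variables $\zeta_k$. It is elementary for $0<r\le1$, and holds for $1<r\le2$ if the variables are centered \cite{vBE}. Since $\E|\eps_1|^r<\infty$ for $r<\alpha$, it shows in particular that the series (\ref{lp}) converges.

The third concerns $\psi(x)=e^{\iota x}-1-\iota x$. For $1<q<2$, $\sigma\ge0$ and $u\in\R$,
\begin{equation}\label{levy}
\int_0^\infty\psi\big(u(\sigma/v)^{1/q}\big)\,dv=\sigma\Psi_q(u),\qquad
\Psi_q(u):=-\Lambda_q|u|^q\Big(1-\iota\sgn(u)\tan\frac{\pi q}2\Big).
\end{equation}
This is the formula $\int_0^\infty\psi(x)x^{-1-q}dx=\Gamma(-q)e^{-\iota\pi q/2}$ \cite[Lemma 14.11]{Sato} after a change of variable.

\begin{lemma}\label{smooth}
Assume {\rm({\bf A1})} and {\rm({\bf A2})}. There are $m,M<\infty$ such that the functions
\[
K_j(x)=\E K\Big(x+\sum_{i<j}a_i\eps_{-i}\Big),\qquad m<j\le\infty,
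\]
are of class $C^2$, with $|K_j|,|K_j'|,|K_j''|\le M$. Moreover, $K(X_1)\in L^2(\P)$ and $K_\infty'(0)=-\int K\,df$.
\end{lemma}

\begin{proof}
Since $a_i\neq0$ for large $i$, ({\bf A2}) gives an $m$ with $\prod_{i\le m}|\E e^{\iota ua_i\eps_1}|\le c(1+|u|)^{-4}$. By Fourier inversion, for $m<j\le\infty$ the sum $\sum_{i<j}a_i\eps_{-i}$ has a $C^2$ density $f_j$, with $f_j,f_j',f_j''$ bounded uniformly in $j$. As $K\in L^1$, we may differentiate $K_j(x)=\int K(z)f_j(z-x)\,dz$ twice under the integral. Finally, $f=f_\infty$ is bounded and $K\in L^2$, so $\E K(X_1)^2<\infty$.
\end{proof}

The next lemma is the source of all our limit laws. For $v>0$ put
\[
Q(v)=(\sigma_2/v)^{1/\alpha},\qquad Q(-v)=-(\sigma_1/v)^{1/\alpha}.
\]

\begin{lemma}\label{array}
Let $F_N(s,y)$ be real Borel functions on $\R^2$ that depend on $s$ only through $\lceil Ns\rceil$. Suppose that
\begin{enumerate}
\item[(a)] for almost every $s$, $F_N(s,y_N)\to F(s,y)$ whenever $y_N\to y$;
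\item[(b)] $|F_N(s,y)|\le c(1+|s|)^{-\rho}(|y|^{\theta_1}+|y|^{\theta_2})$ for all $s,y$ and all large $N$, where $\rho\le1$ and $\frac\alpha2<\theta_1\le\theta_2<\alpha\rho$.
\end{enumerate}
Put $\xi_{N,k}=F_N(k/N,\eps_k/A_N)$ and $W_N=\sum_{k\in\Z}(\xi_{N,k}-\E\xi_{N,k})$. Then
\[
\lim_{N\to\infty}\E e^{\iota W_N}=\exp\iint_{\R^2}\psi\big(F(s,Q(v))\big)\,dv\,ds,
\]
and $\limsup_N\|W_N\|_r<\infty$ for every $r\in(1/\rho,\alpha/\theta_2)$.
\end{lemma}

\begin{proof}
Fix such an $r$, which lies in $(1,2)$, and let $N$ be large. For $v>0$ define the tail quantiles
\[
Q_N(\pm v)=\pm\sup\{x\ge0:\ N\P(\pm\eps_1>A_Nx)>v\},\qquad \sup\emptyset=0 .
\]
For $x\ge0$ we have $|Q_N(\pm v)|>x$ if and only if $v<N\P(\pm\eps_1>A_Nx)$. So $Q_N(v)=0$ for $|v|\ge N$, and on $\R\setminus\{0\}$ the image of Lebesgue measure under $Q_N$ is $N$ times the law of $\eps_1/A_N$. Since $F_N(s,0)=0$, it follows that
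\begin{equation}\label{transfer}
\sum_k\E\Phi(\xi_{N,k})=\iint\Phi\big(F_N(s,Q_N(v))\big)\,dv\,ds
\end{equation}
for every Borel function $\Phi$ with $\Phi(0)=0$ for which the integral converges absolutely.

By (\ref{tail}) and (\ref{scales}), $N\P(\eps_1>A_Nx)\to\sigma_2x^{-\alpha}$ and $N\P(-\eps_1>A_Nx)\to\sigma_1x^{-\alpha}$ for $x>0$. Hence $Q_N(v)\to Q(v)$ for $v\ne0$. Applying (\ref{potter}) to $\P(|\eps_1|>x)$ gives $|Q_N(v)|\le c|v|^{-1/\alpha\pm\delta}$ for any fixed $\delta>0$. With $\delta$ small, (b) therefore yields
\[
|F_N(s,Q_N(v))|\le c\,w(s)g(v),\qquad w(s)=(1+|s|)^{-\rho},\qquad
g(v)=\begin{cases}|v|^{-\mu},&|v|\le1,\\ |v|^{-\nu},&|v|>1,\end{cases}
\]
where $r\mu<1$ and $\frac12<\nu<1$. As $w\in L^r\cap L^2$,
\begin{equation}\label{dom}
\iint\min\big\{(wg)^r,(wg)^2\big\}\,dv\,ds
\le\int w^r\int_{|v|\le1}g^r+\int w^2\int_{|v|>1}g^2<\infty .
\end{equation}

By (\ref{transfer}) and (\ref{dom}), $\sum_k\E\min\{|\xi_{N,k}|^r,\xi_{N,k}^2\}\le c$. Split each $\xi_{N,k}$ according as $|\xi_{N,k}|\le1$ or not, center both parts, and apply (\ref{vbe}) with exponents $2$ and $r$ respectively. This shows that the series $W_N$ converges in $L^r$ and that $\|W_N\|_r\le c$.

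Next let $z_k=\E e^{\iota\xi_{N,k}}-1$. Then
\[
|z_k|\le\E|\xi_{N,k}|\le\frac{c\,w(k/N)}N\int_{|v|<N}g(v)\,dv\le c\,w(k/N)N^{-\nu},
\]
so $\sum_k|z_k|^2\le cN^{1-2\nu}\to0$. Since $z_k-\iota\E\xi_{N,k}=\E\psi(\xi_{N,k})$, independence gives
\[
\E e^{\iota W_N}=\prod_k(1+z_k)e^{-\iota\E\xi_{N,k}}=\exp\Big(\sum_k\E\psi(\xi_{N,k})+o(1)\Big).
\]
Rewrite the last sum by (\ref{transfer}). Since $|\psi(x)|\le2\min\{|x|^r,x^2\}$, (a) and (\ref{dom}) allow us to conclude by dominated convergence.
\end{proof}

\section{Proofs of main results}

We first compare $S_N$ with
\[
T_N=\sum_{k\in\Z}\sum_{n=1}^N\big[K_\infty(a_{n-k}\eps_k)-\E K_\infty(a_{n-k}\eps_k)\big],
\]
whose terms are independent for different $k$.

\begin{proposition}\label{prop}
Assume {\rm({\bf A1})} and {\rm({\bf A2})}. The series $T_N$ converges in $L^2$, and $\|S_N-T_N\|_2\le cN^\eta$ for some $\eta<1/p$.
\end{proposition}

\begin{proof}
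Since $(p-1)^2>0$, we have $2-p<1/p$. Fix $\eta\in[\frac12,\frac1p)$ with $\eta>2-p$, then $q\in(2-\eta,p)$, and then $r\in(q/\beta,\alpha)$. Thus $q>1$ and $|a_j|^r\le cj^{-q}$. With $\mathcal F_k=\sigma(\eps_i:i\le k)$, put
\[
d_{n,k}=\E[K(X_n)|\mathcal F_k]-\E[K(X_n)|\mathcal F_{k-1}]-K_\infty(a_{n-k}\eps_k)+\E K_\infty(a_{n-k}\eps_k).
\]
For each $n$ these are martingale differences in $k$, and they vanish for $k\ge n$. We claim that
\begin{equation}\label{key}
\|d_{n,k}\|_2\le cj^{\frac12-q},\qquad j=n-k\ge1 .
\end{equation}

For $j\le m$ this holds because $K(X_1)\in L^2$ and $K_\infty$ is bounded. For $j>m$, set
\[
x=a_j\eps_k,\qquad z=\sum_{i>j}a_i\eps_{n-i}.
\]
Let $x'$ be a copy of $x$ and $z'$ a copy of $x+z$, independent of each other and of the innovations. Write $\E'$ for expectation over $(x',z')$. The choice of $z'$ gives $K_\infty(\cdot)=\E'K_j(\cdot+z')$, while $\E[K(X_n)|\mathcal F_k]=K_j(x+z)$. Therefore
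\[
d_{n,k}=\E'\big[K_j(x+z)-K_j(x'+z)-K_j(x+z')+K_j(x'+z')\big].
\]
As $K_j,K_j',K_j''$ are bounded by $M$, the bracket is at most
\[
4M\min(1,|x-x'|)\min(1,|z-z'|)
\]
in absolute value. The two minima are independent, and $\min(1,u)^2\le u^r$ for $u\ge0$. By Jensen's inequality and (\ref{vbe}),
\[
\E d_{n,k}^2\le c\,\E|x-x'|^r\,\E|z-z'|^r\le c|a_j|^r\sum_{i\ge j}|a_i|^r\le cj^{1-2q},
\]
which is (\ref{key}).

By martingale convergence and the zero-one law, $S_N=\sum_k(\E[S_N|\mathcal F_k]-\E[S_N|\mathcal F_{k-1}])$ in $L^2$. So it suffices to bound the orthogonal series $S_N-T_N=\sum_k\sum_{n=1}^Nd_{n,k}$. Let $\omega_j=j^{1/2-q}$ for $j\ge1$ and $\omega_j=0$ otherwise, and define $s\in[1,2)$ by $\frac1s=\frac32-\eta$. By (\ref{key}) and Young's convolution inequality on $\Z$,
\[
\|S_N-T_N\|_2\le c\Big(\sum_k\Big(\sum_{n=1}^N\omega_{n-k}\Big)^2\Big)^{1/2}
\le c\,\|1_{\{1,\dots,N\}}\|_{\ell^{1/\eta}}\|\omega\|_{\ell^s}=cN^\eta\|\omega\|_{\ell^s}.
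\]
The last norm is finite because $q-\frac12>\frac32-\eta$.
\end{proof}

From now on $D_N$ denotes the normalization: $B_N$ in Theorem \ref{thm1} and $b_N$ in Theorems \ref{thm2} and \ref{thm3}. Its index of regular variation is at least $1/p$, since $B_N$ has index
\[
1+\frac1\alpha-\beta=\frac1p+(1-\beta)\Big(1-\frac1p\Big).
\]
By Proposition \ref{prop}, $\|S_{[Nt]}-T_{[Nt]}\|_2=o(D_N)$ for each $t$. We may thus replace $S$ by $T$ in all finite-dimensional distributions.

Put $H=K_\infty-K_\infty(0)$. For fixed $t>0$, the variable $T_{[Nt]}/D_N$ is the sum $W_N$ of Lemma \ref{array} for the function
\begin{equation}\label{F}
F_{N,t}(s,y)=\frac1{D_N}\sum_{n=1}^{[Nt]}H\big(a_{n-\lceil Ns\rceil}A_Ny\big)
=\frac N{D_N}\int_{J_N}H\big(a(Nx)A_Ny\big)\,dx,
\end{equation}
where
\[
J_N=\Big(-\frac{\lceil Ns\rceil}N,\ \frac{[Nt]-\lceil Ns\rceil}N\Big]\subset[-s-1,\,t-s].
\]
This interval has length at most $t$, and its endpoints tend to $-s$ and $t-s$. The integrand vanishes for $x\le0$; in particular $F_{N,t}(s,y)=0$ for $s\ge t$. Conditions (a) and (b) pass to linear combinations $\sum_iu_iF_{N,t_i}$. So it remains to check them for (\ref{F}) and to read off the limit.

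\subsection{Proof of Theorem \ref{thm1}}

{\bf Part I: finite-dimensional distributions.} Put $\lambda_N=B_N/N$. Then $\lambda_N\sim a(N)A_N\to0$ because $\beta>1/\alpha$, and
\[
F_{N,t}(s,y)=\int_{J_N}\lambda_N^{-1}H\big(a(Nx)A_Ny\big)\,dx .
\]
For $x>0$ we have $a(Nx)A_N\sim\lambda_Nx^{-\beta}$. Since $H(0)=0$ and $H'(0)=\kappa$, the integrand at $y_N$ tends to $\kappa yx^{-\beta}$ as $y_N\to y$. Choose $\delta>0$ with $\frac1\alpha<\beta-\delta$ and $\beta+\delta<1$. By $|H(z)|\le M|z|$ and (\ref{potter}), the integrand is bounded by $c|y|x^{-\beta\pm\delta}$. Integrating this bound over the positive part of $[-s-1,t-s]$ gives
\[
|F_{N,t}(s,y)|\le c(1+|s|)^{-(\beta-\delta)}|y| .
\]
This is (b) with $\rho=\beta-\delta$ and $\theta_1=\theta_2=1$. Dominated convergence gives (a), with limit
\[
\kappa y\int_{-s}^{t-s}x^{-\beta}1_{\{x>0\}}\,dx=\frac{\kappa y}{1-\beta}\big[(t-s)_+^{1-\beta}-(-s)_+^{1-\beta}\big].
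\]

Given finitely many $t_i>0$ and $u_i\in\R$, let $G(s)=\frac\kappa{1-\beta}\sum_iu_i[(t_i-s)_+^{1-\beta}-(-s)_+^{1-\beta}]$. Lemma \ref{array} and (\ref{levy}) show that
\[
\E\exp\Big(\frac{\iota}{B_N}\sum_iu_iT_{[Nt_i]}\Big)\longrightarrow
\exp\int_\R\big[\sigma_2\Psi_\alpha(G(s))+\sigma_1\Psi_\alpha(-G(s))\big]\,ds .
\]
The function $\sigma_2\Psi_\alpha(u)+\sigma_1\Psi_\alpha(-u)$ is the characteristic exponent of $((\sigma_1+\sigma_2)\Lambda_\alpha)^{1/\alpha}Z_1^\alpha$. By the definition of the stable integral \cite[Chapter 3]{ST}, the limit is therefore $\E\exp(\iota\,\widetilde c\sum_iu_iZ^{\alpha,\beta}_{t_i})$. This proves (i).

\medskip\noindent
{\bf Part II: tightness.} Choose $r\in(1/\rho,\alpha)$ and $\chi$ with $\frac1r<\chi<1+\frac1\alpha-\beta$. This is possible because $\beta<1$; note also that $\chi<1$. The moment bound in Lemma \ref{array}, with $t=1$, and Proposition \ref{prop} give $\|S_n\|_r\le cB_n$ for all $n\ge1$. By stationarity and (\ref{potter}),
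\[
B_N^{-1}\|S_{k+n}-S_k\|_r\le c\,B_n/B_N\le c\,(n/N)^\chi,\qquad k\ge0,\quad 1\le n\le N .
\]
Let $U_N$ interpolate linearly between the values $U_N(k/N)=S_k/B_N$. Cutting $[s,t]\subset[0,1]$ into a run of grid cells and at most two partial cells, we get
\[
\E|U_N(t)-U_N(s)|^r\le c|t-s|^{r\chi},\qquad r\chi>1 .
\]
Since $U_N(0)=0$, this is Kolmogorov's criterion for tightness in $C([0,1])$ \cite[Theorem 12.3]{B}. Tightness implies that $S_{[Nt]}/B_N=U_N([Nt]/N)$ differs from $U_N(t)$ by a quantity that tends to zero in probability, uniformly on $[0,1]$. Together with (i), this proves (ii).
\hfill\rule{0.5em}{0.5em}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

Put $\tau=1$ for Theorem \ref{thm2} and $\tau=2$ for Theorem \ref{thm3}, where $H'(0)=0$. In both cases Lemma \ref{smooth} and the hypotheses give
\[
|H(z)|\le c\min(1,|z|)^\tau,\qquad \tau\beta>1 .
\]
In particular $C_K^\pm$ are finite. A change of variable in (\ref{F}) gives
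\[
F_{N,t}(s,y)=\int_{(N/b_N)J_N}H\big(a(b_Nx)A_Ny\big)\,dx .
\]
Choose $\delta>0$ with $\tau(\beta-\delta)>1$ and $1<\alpha(\beta-\delta)<\alpha(\beta+\delta)<2$. By (\ref{scales}), $a(b_Nx)A_N\to x^{-\beta}$ for $x>0$. By (\ref{potter}), the integrand is bounded by a constant times
\[
R(x,y)=\min\big(1,|y|x^{-\beta\pm\delta}\big)^\tau .
\]
Treating the two exponents separately and rescaling $x$, we find
\[
\int_0^\infty R(x,y)\,dx\le c\big(|y|^{\theta_1}+|y|^{\theta_2}\big),\qquad
\theta_1=\frac1{\beta+\delta}>\frac\alpha2,\qquad\theta_2=\frac1{\beta-\delta}<\alpha .
\]
This bounds $F_{N,t}(s,y)$ for $-2\le s\le t$. For $s<-2$, the interval $J_N$ has length at most $t$ and lies to the right of $|s|-1$. Since $R$ is nonincreasing in $x$,
\[
\int_{(N/b_N)J_N}R(x,y)\,dx\le\frac t{|s|-1}\int_0^\infty R(x,y)\,dx .
\]
Hence (b) holds with $\rho=1$.

As $p>1$, we have $N/b_N\to\infty$. For $s\notin\{0,t\}$, the indicator of $(N/b_N)J_N$ therefore tends to $1_{(0,t)}(s)$ at every $x>0$. By dominated convergence, (a) holds with limit
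\[
1_{(0,t)}(s)\int_0^\infty H(yx^{-\beta})\,dx=1_{(0,t)}(s)\big[C_K^+\,y_+^{1/\beta}+C_K^-\,(-y)_+^{1/\beta}\big].
\]

Given finitely many $t_i>0$ and $u_i\in\R$, let $G=\sum_iu_i1_{(0,t_i)}$. For $v>0$ we have $|Q(v)|^{1/\beta}=(\sigma_2/v)^{1/p}$ and $|Q(-v)|^{1/\beta}=(\sigma_1/v)^{1/p}$. So Lemma \ref{array} and (\ref{levy}) give
\[
\E\exp\Big(\frac{\iota}{b_N}\sum_iu_iT_{[Nt_i]}\Big)\longrightarrow
\exp\int_\R\big[\sigma_2\Psi_p(C_K^+G(s))+\sigma_1\Psi_p(C_K^-G(s))\big]\,ds .
\]
Finally,
\[
\sigma_2\Psi_p(C_K^+u)+\sigma_1\Psi_p(C_K^-u)=\gamma_2\Psi_p(u)+\gamma_1\Psi_p(-u),
\]
which is the characteristic exponent of $Y_1$ in (\ref{Y}). The limit is thus $\E\exp(\iota\sum_iu_iY_{t_i})$, and both theorems follow.
\hfill\rule{0.5em}{0.5em}

\end{document}
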